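\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\st}{star}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rank}{rank}

\title[Vanishing of local invariants of subdivisions]{Vanishing of local invariants of subdivisions and Arnold's monotonicity problem}
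\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fan subdivisions, local $h$-polynomial, Ehrhart sheaf, Newton number}
\subjclass[2020]{52B20, 05E45, 14M25, 32S25}

\begin{document}

\begin{abstract}
We determine when the local Ehrhart invariant of a simplicial subdivision of an orthant is zero. This happens exactly when every interior cone has a vertex that is an apex over just one coordinate hyperplane and lies at height one above it. A relative version solves Arnold's monotonicity problem in every dimension: it says exactly when enlarging a Newton polyhedron leaves the Newton number unchanged. Previously, a complete answer was known up to dimension four. For unimodular triangulations of a simplex, we answer Stanley's question on the vanishing of the local $h$-polynomial, and we give a formula that identifies the first nonzero coefficient.
\end{abstract}

\maketitle

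\section{Introduction}\label{sec:intro}

The growth of the $h$-polynomial under subdivision, and the $h^*$-polynomial of a lattice polytope, are both governed by local invariants \cite{Sta92, KS16}. These invariants have nonnegative coefficients, because they count the summands in the decomposition theorem for pure sheaves on a fan \cite{BBFK02, BL03, Kar08, Kar19}. Tsang \cite{Tsa22} obtains the mixed invariants of Katz and Stapledon from the same summands. This explains the inequalities, but not the cases of equality. The purpose of this paper is to decide when the local summand is absent.

The question has been asked in three forms:
\begin{itemize}[leftmargin=24pt]
\item Stanley \cite[Problem~4.13]{Sta92} asked for a characterization of the subdivisions of a simplex whose \emph{local $h$-polynomial} is zero. Geometric triangulations with this property have been classified in dimensions two and three \cite{dMGPSS20}. Necessary conditions in all dimensions appear in \cite{LPS22, LPS23}.

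\item Gelfand, Kapranov and Zelevinsky \cite[Chapter~11]{GKZ94} called a simplex or a triangulation \emph{thin} if an associated alternating sum of volumes or face numbers is zero, and asked for a classification.

\item Arnold \cite[Problem~1982-16]{Arn04} drew attention to the monotonicity of the \emph{Newton number} of a Newton polyhedron. \emph{Arnold's monotonicity problem} is to determine when the monotonicity is strict; see \cite{BKW19, Sel24, Sel25}.
\end{itemize}

We describe the last form in more detail. A \emph{Newton polyhedron} is a set $\Gamma = \operatorname{conv}(S) + \R^n_{\geq 0}$, where $S$ is a finite set of nonzero vectors in $\Z^n_{\geq 0}$. It is \emph{convenient} if it meets every coordinate axis. Its Newton number is then
\[
\nu(\Gamma) = \sum_{K\subseteq [n]} (-1)^{n-|K|}\, |K|!\, \vol_{|K|}\big(\R^K_{\geq 0}\setminus \Gamma\big),
\]
where the volume for $K=\emptyset$ is $1$. By Kouchnirenko's theorem \cite{Kou76}, this is the Milnor number of a nondegenerate singularity with Newton polyhedron $\Gamma$. If $\Gamma\subseteq\Gamma'$, then $\nu(\Gamma)\geq\nu(\Gamma')$. So the problem asks which monomials can be added to a nondegenerate singularity without changing its Milnor number.

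Brzostowski, Krasi\'nski and Walewska \cite{BKW19} solved the problem for $n=3$. There, adding a point preserves the Newton number exactly when the added region is a pyramid of height one over a coordinate plane. Selyanin \cite{Sel24} showed that this description fails for $n\geq 4$. He solved the problem for $n=4$ and partly for $n=5$, and he reduced the general case to the vanishing of Newton numbers of polytopes that need not be convex. In \cite{Sel25} he settled this vanishing question for convex polytopes.

Our answer uses the following notion of Larson, Payne and Stapledon \cite{LPS22}. Let $H$ be a finite set of vectors in $\R^n_{\geq 0}$. An index $i$ is a \emph{private direction} of $v\in H$ if $v$ is the only element of $H$ with nonzero $i$-th coordinate. We call $H$ a \emph{$U$-pyramid} if some $v\in H$ has exactly one private direction $i$. We call it a \emph{unit $U$-pyramid} if $v$ can be chosen so that moreover $v_i=1$.

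\begin{thm}\label{t:arnold}
Let $\Gamma\subseteq\Gamma'$ be convenient Newton polyhedra in $\R^n$. Let $R$ be the closure of $\Gamma'\setminus\Gamma$, and let $T$ be any triangulation of $R$ into lattice simplices. Then $\nu(\Gamma)=\nu(\Gamma')$ if and only if the vertex set of every simplex of $T$ that is not contained in $\partial R$ is a unit $U$-pyramid.
\end{thm}

In particular, the condition does not depend on $T$. Corollary~\ref{c:onepoint} restates it without a triangulation when a single point is added.

We deduce the theorem from a statement about fans. A \emph{convenient pair} $(\Sigma,\Sigma_0)$ consists of a simplicial fan with a lattice vector chosen on each ray, together with a subfan that is to be discarded; see Definition~\ref{d:pair}. The basic example is a subdivision $\Sigma$ of an orthant, with nothing discarded. In that case the Newton number $\nu(\Sigma,\Sigma_0)$ is the dimension of the local summand of the direct image of the Ehrhart sheaf.

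\begin{thm}\label{t:main}
The Newton number of a convenient pair is nonnegative. It is zero if and only if every interior cone is a unit $U$-pyramid.
\end{thm}

We turn to the local $h$-polynomial $\ell(\Sigma;t)$ of a triangulation of a simplex, which we view as a simplicial fan $\Sigma$ with support $\R^n_{\geq 0}$. Let $\one=(1,\dots,1)$. For a cone $H$ whose span contains $\one$, write $\one=\sum_{v\in H}\alpha_v v$ in terms of its generators, and let $m_v$ be the number of private directions of $v$ in $H$.

\begin{thm}\label{t:localh}
Let $\Sigma$ be a simplicial fan with support $\R^n_{\geq 0}$. If every interior cone is a $U$-pyramid, then $\ell(\Sigma;t)=0$. If $\Sigma$ is unimodular, then the converse holds, and
\begin{equation}\label{eq:formula}
\ell(\Sigma;t)=\sum_{\substack{H\in\Sigma\\ \one\in\Span(H)}}(t-1)^{n-|H|}\prod_{\substack{v\in H\\ \alpha_v>0}}\big(1-(1-t)^{1-m_v}\big).
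\end{equation}
\end{thm}

A term of \eqref{eq:formula} is zero if $H$ is a $U$-pyramid, and it is positive for large $t$ otherwise. This gives a combinatorial interpretation of the first nonzero coefficient; see Corollary~\ref{c:first}. The converse in Theorem~\ref{t:localh} fails without unimodularity (Example~\ref{ex:triforce}). Thus we do not settle Stanley's problem for arbitrary triangulations, nor do we classify thin simplices.

The closest earlier work is \cite{LPS22, LPS23}. The complex in Section~\ref{sec:local} is a relative form of the resolution in \cite{LPS23}. For subdivisions of an orthant, Proposition~\ref{p:nonvanishing} is in substance the nonvanishing theorem that is used in \cite{LPS22} to produce monodromy eigenvalues, and the idea of expanding $\one$ in the generators of a cone comes from there. We give a different proof, which applies to pairs. The new ingredients are the converse statement, Lemma~\ref{l:vanishing}, and the displacement of cones in Lemma~\ref{l:flow}. The latter extends a condition on a few special cones to all interior cones.

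\subsection{Organization of the paper}
\begin{itemize}[leftmargin=24pt]
\item In Section~\ref{sec:prelim}, we define convenient pairs and recall three facts about face rings.
\item In Section~\ref{sec:local}, we write the Newton number as a sum of dimensions of local modules.
\item In Section~\ref{sec:vanishing}, we prove Theorem~\ref{t:main}.
\item In Section~\ref{sec:arnold}, we prove Theorem~\ref{t:arnold}.
\item In Section~\ref{sec:localh}, we prove Theorem~\ref{t:localh}.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

In this section, we fix the setting and collect the standard results that we use.

\subsection{Convenient pairs}

Fix an integer $N$ and a subset $I\subseteq[N]$. Let $\theta_1,\dots,\theta_N$ be the coordinate functions on $\R^N$, and put
\[
V=\{u\in\R^N : u_i\geq 0 \text{ for all } i\in I\}.
\]
Let $\gamma\in\Z^N$ be a vector with $\gamma_i=0$ for all $i\in I$. A cone $C$ is \emph{$\gamma$-convenient} if it is cut out of $V$ by finitely many inequalities $\mu\geq0$, where each $\mu$ is a rational linear form with $\mu(\gamma)>0$. We call these $\mu$ the \emph{outer forms} of $C$. There may be none, and $C$ need not be pointed. Near $\gamma$ the cone $C$ agrees with $V$. Hence for each $J\subseteq I$, the face
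\[
C_J=\{u\in C: u_j=0\text{ for all } j\in J\}
\]
has dimension $N-|J|$.

\begin{defn}\label{d:pair}
A \emph{convenient pair} $(\Sigma,\Sigma_0)$ consists of the following data, for some $\gamma$:
\begin{enumerate}
\item a rational simplicial fan $\Sigma$ whose support $C$ is $\gamma$-convenient;
\item a nonzero lattice vector on each ray of $\Sigma$, called its \emph{generator}, which need not be primitive;
\item a subfan $\Sigma_0$, which either is empty or has $\gamma$-convenient support $C_0$.
\end{enumerate}
A cone of $\Sigma$ is \emph{interior} if it is not contained in $\partial C$ and does not belong to $\Sigma_0$.
\end{defn}

We identify a cone with its set of generators, and write $o$ for the zero cone. A cone $H$ \emph{covers} $i\in I$ if $v_i>0$ for some $v\in H$. A cone that is not contained in $\partial C$ covers every $i\in I$. Private directions and $U$-pyramids are defined as in the introduction, using only the indices in $I$. A generator with exactly one private direction $i$ is a \emph{$U$-apex}, and it is a \emph{unit $U$-apex} if its $i$-th coordinate is $1$.

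Let $\mult(F)$ be the index in $\Z^N\cap\Span(F)$ of the subgroup generated by $F$.

\begin{defn}
The \emph{Newton number} of a convenient pair is
\[
\nu(\Sigma,\Sigma_0)=\sum_{J\subseteq I}(-1)^{|J|}\sum_{\substack{F\in\Sigma\setminus\Sigma_0\\ F\subseteq C_J,\ |F|=N-|J|}}\mult(F).
\]
\end{defn}

For a cone $E$, let $b(E)$ be the number of lattice points $\sum_{v\in E}c_vv$ with all $0<c_v<1$. In particular, $b(o)=1$. Counting the lattice points in a half-open parallelepiped gives
\begin{equation}\label{eq:box}
\mult(F)=\sum_{E\subseteq F}b(E).
\end{equation}

\subsection{Face rings}

The face ring $\R[\Sigma]$ has a variable $x_v$ for each generator $v$. We identify it with the ring of conewise polynomial functions, where $x_v$ is the conewise linear function that is $1$ at $v$ and $0$ at the other generators. We write $x_H=\prod_{v\in H}x_v$. The ring $\R[\Sigma]$ is a graded module over $A=\R[\theta_1,\dots,\theta_N]$, with
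\[
\theta_i=\sum_v v_i\,x_v .
\]
For a graded $A$-module $M$, let $\ov M=M/\mm M$, where $\mm=(\theta_1,\dots,\theta_N)$. We say that a monomial covers $i$ if its support does.

Let $\st E$ be the fan generated by the cones that contain $E$. Multiplication by $x_E$ identifies $\R[\st E]$ with the ideal $x_E\R[\Sigma]$. If $\Sigma$ has convex support, then $\st E$ is the cone over a triangulated ball or sphere. The next two facts are therefore the Cohen--Macaulay property and the description of the canonical module of such a complex \cite[Chapter~5]{BH93}. They are also instances of freeness and duality for quasi-convex fans \cite{BBFK02}.

\begin{prop}\label{p:facering}
Let $\Sigma$ be a simplicial fan with convex support $C$ of full dimension in $\R^N$, and let $E\in\Sigma$.
\begin{enumerate}
\item\label{i:free} The $A$-module $\R[\st E]$ is free. Its rank is the number of maximal cones containing $E$.
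\item\label{i:dual} Let $\omega\subseteq\R[\st E]$ be the ideal spanned by the monomials whose support contains $E$ and is not contained in $\partial C$. Then multiplication gives a perfect pairing between $\ov{\R[\st E]}$ and $\ov\omega$, with values in the one-dimensional space $\ov\omega^{N}$.
\end{enumerate}
\end{prop}

The third fact is a form of Brion's integration map \cite{Bri97}.

\begin{lem}\label{l:integral}
Let $\Sigma'$ be a fan in a real vector space $W$, with convex support $C'$ of full dimension. Let $F$ be a simplicial maximal cone of $\Sigma'$. Let $p$ be the function that equals the product of the coordinates dual to the generators of $F$ on $F$, and is zero elsewhere. Then $p$ cannot be written as $\sum_j\lambda_jp_j$, where the $\lambda_j$ are linear functions on $W$ and the $p_j$ are conewise polynomial functions vanishing on $\partial C'$.
\end{lem}

\begin{proof}
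We may triangulate $\Sigma'$ without adding rays, which leaves $F$ unchanged. For a maximal cone $\sigma$, let $\Phi_\sigma$ be the product of its inward facet forms, scaled so that their wedge product is, up to sign, a fixed volume form. For a conewise polynomial function $q$, put $\int q=\sum_\sigma q|_\sigma/\Phi_\sigma$.

Suppose that $q$ vanishes on $\partial C'$. Then the poles along an interior wall cancel by continuity, and a boundary wall contributes no pole. So $\int q$ is a polynomial, and it is zero if $\deg q<\dim W$. In an expression $p=\sum_j\lambda_jp_j$, we may take each $p_j$ to be homogeneous of degree $\dim W-1$. Then $\int p=\sum_j\lambda_j\int p_j=0$. But $\int p$ is a nonzero constant.
\end{proof}

\section{Local modules}\label{sec:local}

In this section, we attach a vector space $K(E)$ to each cone $E$ of a convenient pair $(\Sigma,\Sigma_0)$, and we express the Newton number in terms of these spaces.

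Let $M(E)\subseteq\R[\Sigma]$ be the ideal spanned by the monomials whose support contains $E$ and does not belong to $\Sigma_0$. For $J\subseteq I$, let $M_J(E)$ be its quotient by the monomials whose support is not contained in $C_J$. For $I'\subseteq I\setminus J$, let $M_J^{I'}(E)\subseteq M_J(E)$ be the submodule spanned by the monomials that cover every index in $I'$. We omit $J$ from the notation when it is empty.

\begin{lem}\label{l:free}
The module $M_J(E)$ is free over $A/(\theta_j:j\in J)$. Its rank is the number of cones $F\notin\Sigma_0$ with $E\subseteq F\subseteq C_J$ and $|F|=N-|J|$. Moreover, the map $\ov{M(E)}\to\ov{x_E\R[\Sigma]}$ is injective.
\end{lem}

\begin{proof}
The module is zero unless $E\subseteq C_J$. In that case, it is the kernel of the surjection from the ideal generated by $x_E$ in the face ring of $\Sigma|_{C_J}$ to the corresponding ideal for $\Sigma_0|_{C_J}$. The support of the first fan is convex of dimension $N-|J|$. So is the support of the second, unless that fan is empty. By Proposition~\ref{p:facering}\eqref{i:free}, both ideals are free, the second being zero if $E\notin\Sigma_0$. Hence the surjection splits, and all the assertions follow.
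\end{proof}

\begin{defn}
The \emph{local module} of $E$ is
\[
K(E)=M^I(E)\Big/\Big(\sum_{i\in I}\theta_i\,M^{I\setminus\{i\}}(E)+\sum_{i\notin I}\theta_i\,M^I(E)\Big).
\]
\end{defn}

This makes sense because every variable that occurs in $\theta_i$ covers $i$, for $i\in I$.

\begin{prop}\label{p:local}
The natural map $K(E)\to\ov{M(E)}$ is injective, and for each degree $k$,
\[
\dim K(E)^k=\sum_{J\subseteq I}(-1)^{|J|}\dim\ov{M_J(E)}^{\,k}.
\]
\end{prop}

\begin{proof}
We drop $E$ from the notation. For disjoint $J,I'\subseteq I$, consider the Koszul complex of $M_J$ with respect to $(\theta_j)_{j\notin J}$, and its subcomplex
\[
\cK_J^{I'}=\bigoplus_{S\subseteq[N]\setminus J}M_J^{I'\setminus S}\,e_S .
\]
For $i\in I'$, there is an exact sequence of complexes
\[
0\to\cK_J^{I'}\to\cK_J^{I'\setminus\{i\}}\to\cK_{J\cup\{i\}}^{I'\setminus\{i\}}\to0 .
\]
Indeed, the first two complexes have the same term at $e_S$ if $i\in S$. If $i\notin S$, then the quotient of their terms is spanned by the monomials that do not cover $i$.

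By Lemma~\ref{l:free}, the complex $\cK_J^\emptyset$ has homology only in homological degree zero, where it is $\ov{M_J}$. By induction on $|I'|$, every $\cK_J^{I'}$ has homology only in degree zero, and the sequence
\[
0\to H_0(\cK_J^{I'})\to H_0(\cK_J^{I'\setminus\{i\}})\to H_0(\cK_{J\cup\{i\}}^{I'\setminus\{i\}})\to0
\]
is exact. Since $K(E)=H_0(\cK^I_\emptyset)$, both assertions follow.
\end{proof}

\begin{cor}\label{c:decomp}
We have $\nu(\Sigma,\Sigma_0)=\sum_{E\in\Sigma}b(E)\dim K(E)$. In particular, the Newton number is nonnegative.
\end{cor}

\begin{proof}
Substitute \eqref{eq:box} into the definition of the Newton number and exchange the order of summation. By Lemma~\ref{l:free}, the coefficient of $b(E)$ is $\sum_J(-1)^{|J|}\rank M_J(E)$. By Proposition~\ref{p:local}, this is $\dim K(E)$.
\end{proof}

\begin{remark}
Suppose that $\Sigma$ subdivides the orthant and that $\Sigma_0$ is empty. Up to a shift, $K(E)$ is then the multiplicity space at the orthant in the direct image of the simple sheaf based at $E$. The corollary is the decomposition of the Ehrhart sheaf \cite{Kar08, Tsa22}, with the grading forgotten. Numerical forms of it appear in \cite{KS16, Stap17, Sel24}.
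\end{remark}

\section{The vanishing theorem}\label{sec:vanishing}

In this section, we first show that a nonzero local module produces a cone without a $U$-apex. We then move such a cone into a special position, and show that in this position it produces a nonzero local module. Throughout, $(\Sigma,\Sigma_0)$ is a convenient pair.

\subsection{From local modules to cones}

\begin{lem}\label{l:vanishing}
If $K(E)\neq0$, then there is an interior cone $H\supseteq E$ such that no element of $H\setminus E$ is a $U$-apex of $H$.
\end{lem}

\begin{proof}
Let $\omega\subseteq\R[\st E]$ be as in Proposition~\ref{p:facering}\eqref{i:dual}. Call a monomial in $\omega$ \emph{admissible} if it satisfies the following conditions:
\begin{enumerate}
\item[(a)] its class in $\ov\omega$ is nonzero;
\item[(b)] its support does not belong to $\Sigma_0$;
\item[(c)] each $i\in I$ that is not covered by $E$ is covered by at least two of its factors, counted with multiplicity.
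\end{enumerate}

We first find one admissible monomial. By Proposition~\ref{p:local} and Lemma~\ref{l:free}, some monomial $x_Ey\in M^I(E)$ is nonzero in $\ov{x_E\R[\Sigma]}$. Thus $y$ is nonzero in $\ov{\R[\st E]}$. By duality, there is a monomial $z\in\omega$ such that $yz$ is nonzero in $\ov\omega$. The support of $yz$ contains that of $x_Ey$, which gives (b). Both $y$ and $z$ cover each index of $I$ that $E$ does not cover, which gives (c).

Now choose an admissible monomial $m$ whose support $H$ is maximal. Then $H$ is interior and contains $E$. Suppose that $v\in H\setminus E$ is a $U$-apex, with private direction $i$. Then $E$ does not cover $i$, so $x_v^2$ divides $m$ by (c). Hence $m'=m/x_v$ also has support $H$ and lies in $\omega$. The relation $\theta_im'=0$ in $\ov\omega$ reads
\[
v_i\,m=-\sum_{w\notin H,\ w_i>0}w_i\,x_wm'.
\]
So $x_wm'$ is nonzero in $\ov\omega$ for some $w\notin H$ with $w_i>0$.

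This monomial satisfies (a) and (b), and we check (c). The index $i$ is covered by $v$ and by $w$. An index $j\neq i$ that is covered by $v$ is not private to $v$, so it is covered by two distinct elements of $H$. For the remaining indices, no factor has been lost. Thus $x_wm'$ is admissible, which contradicts the maximality of $H$.
\end{proof}

\begin{cor}\label{c:vanishing}
If every interior cone is a unit $U$-pyramid, then $\nu(\Sigma,\Sigma_0)=0$.
\end{cor}

\begin{proof}
Otherwise, by Corollary~\ref{c:decomp}, there is a cone $E$ with $b(E)>0$ and $K(E)\neq0$. Let $H\supseteq E$ be given by Lemma~\ref{l:vanishing}, and let $v$ be a unit $U$-apex of $H$, with private direction $i$. Then $v\in E$. A lattice point $\sum_{w\in E}c_ww$ with all $0<c_w<1$ has $i$-th coordinate $c_v$, which is not an integer. This is a contradiction.
\end{proof}

\subsection{Displacing a cone}

Put $\beta=\sum_{i\in I}e_i-h\gamma$, where $h$ is a positive integer. We take $h$ so large that
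\begin{equation}\label{eq:beta}
\beta_i=1\ \text{ for } i\in I,\qquad \mu(\beta)<0\ \text{ for each outer form $\mu$ of $C$ or of $C_0$.}
\end{equation}
If $\beta\in\Span(H)$, we write $\beta=\sum_{v\in H}\alpha_vv$. Note that $\alpha_vv_i=1$ whenever $i$ is a private direction of $v$ in $H$.

Let $G$ be a cone and $u$ a point in its relative interior. Suppose that $u+\varepsilon\beta\in C$ for small $\varepsilon>0$, as is the case when $G\not\subseteq\partial C$. Let $G^\beta$ be the cone that contains $u+\varepsilon\beta$ in its relative interior for all small $\varepsilon>0$. Comparing coefficients, we see that
\begin{equation}\label{eq:flow}
G^\beta=H\iff G\subseteq H,\quad\beta\in\Span(H),\quad\text{and } \alpha_v>0\text{ for all } v\in H\setminus G.
\end{equation}

\begin{lem}\label{l:flow}
Let $G$ be an interior cone. Then $G^\beta$ is interior. If $G^\beta$ is a unit $U$-pyramid, then so is $G$.
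\end{lem}

\begin{proof}
The cone $H=G^\beta$ contains $G$, so it is interior. Let $v$ be a unit $U$-apex of $H$, with private direction $i$. Then $\alpha_v=1$. Since $G$ covers $i$, we have $v\in G$, and $i$ is private to $v$ in $G$.

Let $j$ be any private direction of $v$ in $G$. Then
\[
1=\beta_j=v_j+\sum_{w\in H\setminus G}\alpha_ww_j .
\]
Here $v_j$ is a positive integer, and each $\alpha_w$ is positive by \eqref{eq:flow}. Hence $w_j=0$ for all $w\in H\setminus G$. So $j$ is private to $v$ in $H$, and therefore $j=i$.
\end{proof}

\subsection{From cones to local modules}

\begin{prop}\label{p:nonvanishing}
Let $H\in\Sigma\setminus\Sigma_0$ be a cone with $\beta\in\Span(H)$ that is not a unit $U$-pyramid. Put $E=\{v\in H:\alpha_v\notin\Z\}$. Then $b(E)>0$ and $K(E)\neq0$.
\end{prop}

\begin{proof}
The lattice point $\beta-\sum_{v\in H}\lfloor\alpha_v\rfloor v$ shows that $b(E)>0$. Put
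\[
F=\{v\in H:\alpha_v\in\Z_{>0}\},\qquad E'=H\setminus F .
\]
Then $E'$ contains $E$, and it contains every $v$ with $\alpha_v\leq0$. We show that $x_Ex_F$ is a nonzero element of $K(E)$.

\smallskip
\emph{Step 1: the monomial $x_Ex_F$ lies in $M^I(E)$.}
Its support contains $H_+=\{v\in H:\alpha_v>0\}$. The cone $H_+$ covers $I$, because $\beta_i=1$ for $i\in I$. It remains to show that $H_+\notin\Sigma_0$ when $\Sigma_0$ is nonempty.

Write $\beta=\beta_+-\beta_-$, where $\beta_+=\sum_{v\in H_+}\alpha_vv$. The point $\beta_++\beta_-$ lies in $H$, so it is a limit of points in the relative interior of $H$. These points lie in $V\setminus C_0$. Hence $\mu(\beta_++\beta_-)\leq0$ for some outer form $\mu$ of $C_0$. Adding the inequality $\mu(\beta)<0$ gives $\mu(\beta_+)<0$. Thus $H_+\not\subseteq C_0$.

\smallskip
\emph{Step 2: a slice through $E'$.}
Let $\mu$ be an outer form of $C$. It is nonnegative on $H$ and negative at $\beta$, so it is positive at some $v\in H$ with $\alpha_v<0$. Such a $v$ lies in $E'$. Therefore
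\[
C+\Span(E')=\{u: u_i\geq0\text{ for all } i\in I'\},
\]
where $I'\subseteq I$ is the set of indices that $E'$ does not cover. Let $W=\Span(F)$, with coordinates $(y_v)_{v\in F}$. Since $W\cap\Span(E')=0$, the cones
\[
(\tau+\Span(E'))\cap W,\qquad \tau\in\Sigma,\ \tau\supseteq E',
\]
are pointed. They form a fan $\Sigma'$ with support $C'=\{u\in W:u_i\geq0\text{ for all } i\in I'\}$. The cone $F$ is maximal in $\Sigma'$, and it arises from each $\tau\supseteq H$.

Let $i\in I'$. Then $1=\sum_{v\in F}\alpha_vv_i$, where the $\alpha_v$ are positive integers and the $v_i$ are nonnegative integers. So $i$ is a private direction in $H$ of some $v\in F$, and $\alpha_v=v_i=1$. Since $v$ is not a unit $U$-apex, it has a second private direction $j$, and $j\in I'$. Both $\theta_i$ and $\theta_j$ restrict to $y_v$ on $W$. We conclude that
\begin{equation}\label{eq:double}
\text{each facet of $C'$ lies in $\{\theta_i=0\}$ for at least two indices $i\in I'$.}
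\end{equation}

\smallskip
\emph{Step 3: restriction to the slice.}
An element $p\in\R[\st E]$ is given by a polynomial on each cone $\tau\supseteq E'$. Extend this polynomial to $\tau+\Span(E')\subseteq\Span(\tau)$, and restrict the result to $W$. We obtain a conewise polynomial function $\tilde p$ on $\Sigma'$. The map $p\mapsto\tilde p$ is a ring homomorphism that sends $\theta_i$ to $\theta_i|_W$. If every monomial of $p$ covers $i\in I'$, then $\tilde p$ vanishes on $C'\cap\{\theta_i=0\}$.

Suppose that $x_Ex_F$ is zero in $K(E)$. Dividing by $x_E$, we get an identity
\[
x_F=\sum_{i=1}^N\theta_ip_i\qquad\text{in }\R[\st E],
\]
in which every monomial of $p_i$ covers every index in $I'\setminus\{i\}$. Here we use that $E$ covers no index of $I'$. By \eqref{eq:double}, each $\tilde p_i$ vanishes on all of $\partial C'$. On the other hand, $\tilde x_F$ equals $\prod_{v\in F}y_v$ on $F$ and is zero elsewhere. This contradicts Lemma~\ref{l:integral}.
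\end{proof}

We can now prove a slightly sharper form of Theorem~\ref{t:main}. The nonnegativity asserted there is Corollary~\ref{c:decomp}.

\begin{thm}\label{t:sharp}
For a convenient pair, and $\beta$ as in \eqref{eq:beta}, the following are equivalent:
\begin{enumerate}
\item $\nu(\Sigma,\Sigma_0)=0$;
\item every cone of $\Sigma\setminus\Sigma_0$ whose span contains $\beta$ is a unit $U$-pyramid;
\item every interior cone is a unit $U$-pyramid.
\end{enumerate}
\end{thm}

\begin{proof}
Proposition~\ref{p:nonvanishing} and Corollary~\ref{c:decomp} show that (1) implies (2). By Lemma~\ref{l:flow} and \eqref{eq:flow}, (2) implies (3). By Corollary~\ref{c:vanishing}, (3) implies (1).
\end{proof}

\section{Arnold's monotonicity problem}\label{sec:arnold}

In this section, we build a convenient pair from two Newton polyhedra. We then make the criterion explicit for the addition of a single point.

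\begin{proof}[Proof of Theorem~\ref{t:arnold}]
Let $N=n+1$ and $I=[n]$, and write the points of $\R^N$ as $(u,s)$. Each facet of $\Gamma$ that does not lie in a coordinate hyperplane is given by an inequality $\langle a,u\rangle\geq c$ with $c>0$. Let $C_0$ be the cone cut out of $V=\R^n_{\geq0}\times\R$ by the corresponding inequalities $\langle a,u\rangle-cs\geq0$. Define $C$ from $\Gamma'$ in the same way. Both cones are pointed, and both are $\gamma$-convenient for $\gamma=(0,-1)$. We have $C_0\subseteq C$, and $C\setminus C_0$ consists of the positive multiples of $(\Gamma'\setminus\Gamma)\times\{1\}$.

The set $R\cap\Gamma$ is the union of the facets of $\Gamma$ whose hyperplanes do not support $\Gamma'$. Such a facet is the closure of the set of points of $\partial R$ that lie in its hyperplane and in the interior of $\Gamma'$. Hence it is a union of simplices of $T$. So the cones over the simplices of $T$, with generators $(v,1)$, induce a triangulation of a union of facets of $C_0$.

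We extend this triangulation over the remaining faces of $C_0$, including $C_0$ itself, in order of increasing dimension. At each face, we cone over the boundary from a lattice vector in the relative interior. This gives a simplicial fan $\Sigma_0$ with support $C_0$. Together with the cones over $T$, it forms a simplicial fan $\Sigma$ with support $C$.

The pair $(\Sigma,\Sigma_0)$ is convenient. Its interior cones are the cones over the simplices of $T$ that are not contained in $\partial R$. Let $J\subseteq[n]$ and $K=[n]\setminus J$. The cones of $\Sigma\setminus\Sigma_0$ of full dimension in $C_J$ correspond to the simplices of a triangulation of the closure of $(\Gamma'\setminus\Gamma)\cap\R^K$. Their multiplicities are $|K|!$ times the volumes of these simplices. Therefore
\[
\nu(\Sigma,\Sigma_0)=\nu(\Gamma)-\nu(\Gamma'),
\]
and the result follows from Theorem~\ref{t:main}.
\end{proof}

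A facet of $\Gamma$ is \emph{visible} from a point $p$ if $p$ violates the inequality that defines the facet.

\begin{cor}\label{c:onepoint}
Let $\Gamma$ be a convenient Newton polyhedron, and let $p\in\Z^n_{\geq0}\setminus\Gamma$ be nonzero. Let $\Gamma'$ be the Newton polyhedron generated by $\Gamma$ and $p$. Then $\nu(\Gamma)=\nu(\Gamma')$ if and only if $H\cup\{p\}$ is a unit $U$-pyramid for every affinely independent set $H$ of lattice points that lies in some facet of $\Gamma$ and lies only in facets visible from $p$.
\end{cor}

\begin{proof}
The region $R$ is the union of the pyramids with apex $p$ over the visible facets. A lattice triangulation of these facets therefore induces one of $R$. The simplices that are not contained in $\partial R$ are the $H\cup\{p\}$, where $H$ is a simplex that lies only in visible facets.

Every $H$ as in the statement occurs in some such triangulation. To see this, give height zero to the points of $H$, give generic positive heights to the other vertices of $\Gamma$, and take the induced regular triangulation of each visible facet. Now apply Theorem~\ref{t:arnold}.
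\end{proof}

Starting in dimension four, the direction of the apex can change from one simplex to the next. This is the phenomenon found in \cite{Sel24}.

\begin{example}
Let $\Gamma\subseteq\R^4$ be generated by the exponents of
\[
xz,\ xw,\ yz,\ yw,\ x^3,\ y^3,\ z^3,\ w^3,
\]
and let $p$ be the exponent of $z^2$. The only visible facet is the prism with the three parallel edges $\{xz,xw\}$, $\{yz,yw\}$ and $\{z^3,w^3\}$. The region $R$ is not a pyramid over a coordinate hyperplane.

A simplex $H$ in the interior of the prism meets all three edges, and it has at most four vertices. So at least one of $x$ and $y$ is private in $H\cup\{p\}$, with exponent one. The direction $z$ is not private to a vertex of $H$, because of $p$. If both $x$ and $y$ are private, then $w$ is private to at most one of the two corresponding vertices, and the other is a unit $U$-apex. If only one of them is private, then $H$ contains the other edge, which covers $w$, and again we have a unit $U$-apex. Hence $\nu(\Gamma)=\nu(\Gamma')$. Indeed, both polyhedra belong to Morse singularities.
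\end{example}

\section{The local \texorpdfstring{$h$}{h}-polynomial}\label{sec:localh}

In this section, we take $N=n$, $I=[n]$ and $\Sigma_0=\emptyset$. Thus $\Sigma$ subdivides the orthant, and $\beta=\one$. For $K\subseteq[n]$, let $\Sigma_K$ be the restriction of $\Sigma$ to $\R^K_{\geq0}$. The \emph{local $h$-polynomial} of $\Sigma$ is
\[
\ell(\Sigma;t)=\sum_{K\subseteq[n]}(-1)^{n-|K|}\sum_{G\in\Sigma_K}t^{|G|}(1-t)^{|K|-|G|},
\]
where the inner sum is the $h$-polynomial of $\Sigma_K$. It satisfies $\ell(\Sigma;t)=t^n\ell(\Sigma;t^{-1})$ \cite{Sta92}. By Proposition~\ref{p:local}, it is the Poincar\'e polynomial of $K(o)$. We say that $\Sigma$ is \emph{unimodular} if it is rational and each cone has multiplicity one with respect to its primitive generators.

\begin{proof}[Proof of Theorem~\ref{t:localh}]
The first assertion is Lemma~\ref{l:vanishing} for $E=o$. The proofs of that lemma and of Proposition~\ref{p:local} do not use that $\Sigma$ is rational.

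Suppose that $\Sigma$ is unimodular. Then $\nu(\Sigma,\emptyset)=\ell(\Sigma;1)$, so the converse follows from Theorem~\ref{t:main}.

It remains to prove \eqref{eq:formula}. Let $r(G)$ be the number of indices that $G$ does not cover. By the symmetry of $\ell$,
\begin{align*}
\ell(\Sigma;t)&=\sum_{G\in\Sigma}\ \sum_{K:\,G\in\Sigma_K}(-t)^{n-|K|}(t-1)^{|K|-|G|}\\
&=\sum_{G\in\Sigma}(t-1)^{n-|G|}(1-t)^{-r(G)}.
\end{align*}
Since $\one$ points into the orthant, the cone $G^\beta$ is defined for every $G$. We group the terms according to $H=G^\beta$. By \eqref{eq:flow}, the cones with $G^\beta=H$ are the $H\setminus S$, where $S$ is any set of generators with $\alpha_v>0$.

By unimodularity, all the $\alpha_v$ are integers. If $H\setminus S$ does not cover $i$, then $1=\sum_{v\in S}\alpha_vv_i$, so $i$ is private to a single element of $S$. Conversely, $H\setminus S$ covers no private direction of an element of $S$. Hence $r(H\setminus S)=\sum_{v\in S}m_v$, and the terms that belong to $H$ add up to
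\[
(t-1)^{n-|H|}\prod_{\substack{v\in H\\ \alpha_v>0}}\big(1+(t-1)(1-t)^{-m_v}\big).
\]
This is the term of $H$ in \eqref{eq:formula}.
\end{proof}

Call a cone $H$ \emph{critical} if $\one\in\Span(H)$ and $H$ is not a $U$-pyramid. For such a cone, put
\[
c(H)=\#\{v\in H:\alpha_v\leq0\}+\#\{v\in H:m_v>0\}.
\]

\begin{cor}\label{c:first}
Let $\Sigma$ be a unimodular subdivision of the orthant with $\ell(\Sigma;t)\neq0$. Then the lowest degree that occurs in $\ell(\Sigma;t)$ is the minimum of $c(H)$ over the critical cones. Its coefficient is the number of critical cones that attain this minimum. If every critical cone is maximal, then
\[
\ell(\Sigma;t)=\sum_{H\ \mathrm{critical}}t^{c(H)}.
\]
\end{cor}

\begin{proof}
A generator with $m_v>0$ has $\alpha_v>0$. The factor $1-(1-t)^{1-m}$ equals $t$ for $m=0$, equals $0$ for $m=1$, and tends to $1$ as $t\to\infty$ for $m\geq2$. So only critical cones contribute to \eqref{eq:formula}, and the term of $H$ is asymptotic to $t^{n-c(H)}$. In a maximal cone we have $m_v\leq1$, because the generators form a basis. So the term of a maximal critical cone is exactly $t^{n-c(H)}$. The assertions now follow from the symmetry of $\ell$.
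\end{proof}

We end with two examples. The first shows that the criterion cannot be checked on maximal cones alone. The second shows that unimodularity is needed in Theorem~\ref{t:localh}.

\begin{example}
Let $\Sigma$ be the stellar subdivision of $\R^3_{\geq0}$ at $\one$. Every maximal cone is a unit $U$-pyramid. The critical cones are $\{\one\}$, which contributes $t^2-2t$ to \eqref{eq:formula}, and the three cones $\{\one,e_i\}$, which contribute $t$ each. Hence $\ell(\Sigma;t)=t+t^2$.
\end{example}

\begin{example}\label{ex:triforce}
Subdivide $\R^3_{\geq0}$ into four cones, using the central cone $H=\{e_1+e_2,\ e_1+e_3,\ e_2+e_3\}$. This is the triangulation called the triforce in \cite{dMGPSS20}. Its local $h$-polynomial is zero, although $H$ has no private direction. The cone $H$ has multiplicity two, and $\nu(\Sigma,\emptyset)=5-6+3-1=1$, in agreement with Theorem~\ref{t:main}.
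\end{example}

\end{document}
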